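# Hyperbolic polygonal billiards close to specular billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study billiards in convex polygons in which the angle of reflection is contracted by a factor $\lambda<1$, in the limit $\lambda\to1$ where hyperbolicity disappears. For a generic polygon with at least four sides, the SRB measures converge to the Liouville measure along a set of parameters of upper logarithmic density one. For a rational polygon this never happens: the dissipation selects a single invariant surface of the specular billiard, which we compute explicitly. For generic nonlinear laws, convergence to the Liouville measure also holds for generic triangles, and the number of ergodic SRB measures is unbounded.

## 1. Introduction

A polygonal billiard with the specular reflection law preserves the Liouville measure and has zero Lyapunov exponents. The picture changes if the angle of reflection, measured from the normal, is multiplied by $\lambda<1$ at each collision. Contracting laws of this kind were studied by Markarian, Pujals and Sambarino [8]. Extending their work with Pinheiro [5], Del Magno, Lopes Dias, Duarte and Gaivão [4] proved that a polygon without parallel sides then has finitely many ergodic SRB measures, whose basins cover almost all of the phase space.

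The parameter $\lambda$ interpolates between two degenerate systems. At $\lambda=0$ the billiard reduces to a piecewise expanding map of the circle. The same four authors showed in [3] that, for a generic $n$-gon and small $\lambda$, the ergodic SRB measures correspond to the ergodic absolutely continuous measures of that map. In particular there are at most $n$ of them.

At $\lambda=1$ one recovers the specular billiard, and a possible link with it is among the motivations given in [4]. To our knowledge, the behavior of the SRB measures in this limit has been examined only numerically, as in [2]. We ask whether they converge to the Liouville measure.

Put $\varepsilon=1-\lambda$. We say that *the SRB measures converge to* $\mu$ if, for every weak-\* neighborhood of $\mu$, the ergodic SRB measures in that neighborhood have basins whose total Liouville measure tends to one. A set of parameters is *thick* if it contains intervals $[\varepsilon_k^k,\varepsilon_k]$ with $\varepsilon_k\to0$. Such a set has upper logarithmic density one at $0$. Our main result is the following.

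**Theorem 1.1.** *Let $n\ge4$. For every polygon in a residual subset of the space of convex $n$-gons, the SRB measures of the billiard with reflection law $\theta\mapsto(1-\varepsilon)\theta$ converge to the Liouville measure as $\varepsilon\to0$ along a thick set.*

The proof rests on the analysis of rational polygons, where the answer is the opposite. The precise statement is Theorem 3.1.

**Theorem 1.2.** *Every rational convex polygon has an explicit class of directions with the following property. As $\varepsilon\to0$, a proportion of the orbits tending to one ends up, and stays forever, arbitrarily close to that class. If the specular billiard in that class is uniquely ergodic and has no generalized diagonals, the limiting statistics are given by its invariant measure.*

The next theorem concerns laws $\theta\mapsto\theta-\varepsilon g(\theta)$, where $g$ belongs to the space $\mathcal G$ of $C^2$ functions on $[-\pi/2,\pi/2]$ with $g(0)=0$ and $g'>0$. It covers triangles, and it shows that the bound $n$ of [3] has no analogue for weak contraction.

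**Theorem 1.3.** *Let $n\ge3$. For a residual set of pairs $(P,g)$, with $P$ a convex $n$-gon and $g\in\mathcal G$, there is a thick set along which the SRB measures converge to the Liouville measure and the number of ergodic SRB measures tends to infinity.*

We do not prove convergence along all parameters for any irrational polygon. Nor do we treat Lebesgue almost every polygon, or generic triangles with the linear law. Exceptional SRB measures do occur: Proposition 7.2 exhibits right triangles with an SRB measure that collapses onto a segment as $\varepsilon\to0$.

The strategy is as follows. In a rational polygon the direction becomes a slow variable, which we average in the manner of Anosov [1]. Averaging controls times of order $1/\varepsilon$, whereas SRB measures describe infinite times. The gap is closed by the uniquely ergodic directions of Kerckhoff, Masur and Smillie [7], which act as one-way barriers for all orbits. These barriers survive perturbations of the polygon, so a Baire argument as in [14, 7] applies.

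Section 2 defines the objects of the paper, and Section 3 states the result on rational polygons precisely. Section 4 contains the averaging argument and Section 5 an auxiliary criterion for unique ergodicity. The theorems are proved in Section 6. Section 7 discusses triangles.

## 2. Billiard map and rational polygons

### 2.1. Contracting reflection laws

Let $\mathcal P_n$ be the manifold of convex polygons with $n$ labelled sides and perimeter one, up to rigid motions, with a Riemannian distance $d$. Write $L_1,\dots,L_n$ for the side lengths. All these polygons share the phase space
$$M=\{1,\dots,n\}\times[0,1]\times[-\pi/2,\pi/2].$$
A point $(i,s,\theta)$ specifies a side, an affine coordinate on it, and the counterclockwise angle from the inner normal to the outgoing velocity. The specular billiard map $\Phi_P$ preserves the Liouville measure $\nu_P=\frac12L_i\cos\theta\,ds\,d\theta$.

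For $g\in\mathcal G$ and small $\varepsilon>0$, let $f(\theta)=\theta-\varepsilon g(\theta)$. The map $\Phi_{\varepsilon,g,P}$ is $\Phi_P$ followed by $\theta\mapsto f(\theta)$. The *linear law* is the case $g(\theta)=\theta$.

This map is injective, and its Jacobian with respect to $\nu_P$ is $f'(\theta)\cos f(\theta)/\cos\theta\ge1-C\varepsilon$. Hence
$$\nu_P(\Phi_{\varepsilon,g,P}^{-j}E)\le(1-C\varepsilon)^{-j}\nu_P(E).\tag{2.1}$$
In particular almost every $x$ has an infinite orbit $x=x_0,x_1,\dots$. We consider only such points.

**Theorem 2.1** ([4, Theorem 1.1]). *Suppose that $P$ has no parallel sides and that $f$ is a $C^2$ embedding of $[-\pi/2,\pi/2]$ into itself with $f(0)=0$, $f'>0$ and $\sup f'<1$. Then the billiard map has finitely many ergodic SRB measures, and their basins cover a set of full measure.*

Fix a dense sequence $(h_l)$ in the unit ball of $C(M)$, and put $\mathsf D(\mu,\mu')=\sum_l2^{-l}|\mu(h_l)-\mu'(h_l)|$. Let $e_j(x)=\frac1j\sum_{l<j}\delta_{x_l}$.

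**Definition 2.2.** The *statistics converge to* $\mu$ if, for every $\delta>0$,
$$\nu_P\{x:\limsup_j\mathsf D(e_j(x),\mu)<\delta\}\to1\qquad\text{as }\varepsilon\to0.$$

This makes sense for all polygons. If there are no parallel sides, Theorem 2.1 shows that it is equivalent to the convergence of the SRB measures.

### 2.2. Rational polygons

Suppose that the angles of $P$ are rational multiples of $\pi$. Let $N$ be the least integer such that all of them are multiples of $\alpha=\pi/N$. Rotate $P$ so that the $i$th side, positively oriented, has polar angle $k_i\alpha$ with $k_i\in\mathbb Z$. The side is called *even* or *odd* according to the parity of $k_i$. The function
$$\Psi(i,s,\theta)=\operatorname{dist}(k_i\alpha+\tfrac\pi2+\theta,\,2\alpha\mathbb Z)\in[0,\alpha]$$
is $\Phi_P$-invariant. Its values are the *classes of directions*.

For $0<\varphi<\alpha$, the level set $M_\varphi=\{\Psi=\varphi\}$ is given on side $i$ by a set $\Theta_i(\varphi)$ of $N$ angles. There is one in the interior of each of the $N$ intervals of length $\alpha$ that tile $[-\pi/2,\pi/2]$. On $M_\varphi$ we have $\partial_\theta\Psi=\pm1$.

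The conditional measure $\nu_\varphi$ of $\nu_P$ on $M_\varphi$ equals $Z^{-1}L_i\cos\theta\,ds$ on each of these segments, where
$$Z(\varphi)=\sum_iL_i\sum_{\theta\in\Theta_i(\varphi)}\cos\theta .$$
Integrals with respect to $\nu_\varphi$ are normalized Riemann sums. Therefore
$$\mathsf D(\nu_\varphi,\nu_P)\to0\quad\text{as }N\to\infty,\text{ uniformly in }P\text{ and }\varphi.\tag{2.2}$$

A *generalized diagonal* is a specular trajectory of positive length that begins and ends at vertices.

**Definition 2.3.** A class $\varphi\in(0,\alpha)$ is *good* if it contains no generalized diagonal and $\Phi_P|_{M_\varphi}$ is uniquely ergodic.

There are countably many generalized diagonals. By the theorem of Kerckhoff, Masur and Smillie [7], almost every class is good.

## 3. Main results

### 3.1. The selected direction

If $N$ is odd, set $\varphi_P=\alpha/2$. This is the class of the directions perpendicular to the sides.

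If $N$ is even, let $L_e$ and $L_o$ be the total lengths of the even and of the odd sides. Both are positive because $N$ is minimal. Put
$$G(y)=y\cos y-\alpha\cot\alpha\,\sin y,\qquad\rho_N=\frac{\alpha-\sin\alpha\cos\alpha}{\sin\alpha-\alpha\cos\alpha}.$$
Note that $\rho_N\to2$ as $N\to\infty$. We call $P$ *balanced* if $1/\rho_N<L_e/L_o<\rho_N$. In that case $\varphi_P$ is the solution in $(0,\alpha)$ of
$$L_o\,G(\varphi)=L_e\,G(\alpha-\varphi),\tag{3.1}$$
which exists and is unique by Lemma 4.1. Otherwise we set $\varphi_P=\alpha$ if $L_e>L_o$, and $\varphi_P=0$ if $L_e<L_o$.

**Theorem 3.1.** *Consider a rational convex polygon $P$ with the linear law.*

1. *For every $\delta>0$, $\ \nu_P\{x:\limsup_j|\Psi(x_j)-\varphi_P|<\delta\}\to1$ as $\varepsilon\to0$.*
2. *If $\varphi_P$ is good, the statistics converge to $\nu_{\varphi_P}$ as $\varepsilon\to0$.*
3. *Fix the directions of the sides, with $N\ge4$ even. Suppose that $L_e$ is not constant on the resulting family of polygons, which is automatic if $n\ge5$. Then $\varphi_P$ is good for Lebesgue almost every balanced $P$ in the family.*

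### 3.2. Outline of the proof

One collision changes $\Psi$ by about $\varepsilon c$, where $c=-g(\theta)\,\partial_\theta\Psi$. We call $v(\varphi)=\nu_\varphi(c)$ the *drift*. With $q(\theta)=g(\theta)\cos\theta$,
$$Z(\varphi)v(\varphi)=-\sum_iL_i\sum_{\theta\in\Theta_i(\varphi)}q(\theta)\,\partial_\theta\Psi.\tag{3.2}$$

We first show that the drift of the linear law points towards $\varphi_P$. Next we prove that no orbit moves appreciably past a good class against the drift, and that most orbits do follow the drift. This gives (1) and (2).

Part (3) does not follow from [7], since the direction is now a function of the polygon. We deduce it from the criterion in Section 5, whose hypothesis is checked using the dihedral symmetry of the unfolded surface.

## 4. Preliminary results

### 4.1. The drift of the linear law

**Lemma 4.1.** *If $N$ is even, the function $\rho(\varphi)=G(\varphi)/G(\alpha-\varphi)$ has positive derivative and maps $(0,\alpha)$ onto $(1/\rho_N,\rho_N)$. For every $N$, the drift of the linear law satisfies $(\varphi-\varphi_P)v(\varphi)<0$ on $(0,\alpha)\setminus\{\varphi_P\}$.*

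*Proof.* Let $G_a(y)=y\cos y-a\cot a\sin y$. It has the sign of $y$ for $|y|<a\le\pi/2$, because $y\cot y$ decreases with $|y|$.

Suppose that intervals of length $2a$ tile $[-\pi/2,\pi/2]$, and let $t$ run over their midpoints. Then $\sum_t\cos(zt)=\sin(z\pi/2)/\sin(za)$. This identity and its derivative at $z=1$ give
$$\sum_tq(y+t)=\frac{G_a(y)}{\sin a},\qquad q(\theta)=\theta\cos\theta.\tag{4.1}$$

On an even side the angles are, for $0\le l<N$:

- $l\alpha+\varphi-\pi/2$ for even $l$, with $\partial_\theta\Psi=1$;
- $(l+1)\alpha-\varphi-\pi/2$ for odd $l$, with $\partial_\theta\Psi=-1$.

Since $q$ is odd, the inner sum in (3.2) is
$$W(\varphi)=\sum_{l\text{ even}}q(l\alpha+\varphi-\tfrac\pi2)+\sum_{l\text{ odd}}q\big((N-1-l)\alpha+\varphi-\tfrac\pi2\big).$$
On an odd side it is $-W(\alpha-\varphi)$. Apply (4.1) with $a=\alpha/2$ if $N$ is odd, and with $a=\alpha$ if $N$ is even. We obtain, respectively,
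$$Zv=-\frac{G_{\alpha/2}(\varphi-\alpha/2)}{\sin(\alpha/2)}\qquad\text{and}\qquad Zv=\frac{2}{\sin\alpha}\big(L_eG(\alpha-\varphi)-L_oG(\varphi)\big).$$

It remains to prove the assertion on $\rho$. Its limit at $\alpha$ is $-G'(\alpha)/G'(0)=\rho_N$, and its limit at $0$ is the reciprocal. If $N=2$, then
$$(\log\rho)'=\Big(\frac1\varphi-\cot\varphi\Big)+\Big(\frac1{\alpha-\varphi}-\cot(\alpha-\varphi)\Big)>0.$$
If $N\ge4$, write $G(y)=y(\alpha-y)H(y)$. Then $-H(y)$ is the divided difference of $G$ at $0,y,\alpha$, so $H'(y)=-G'''(\zeta)/6$ for some $\zeta\in(0,\alpha)$. On $[0,\pi/4]$ we have $G'''(y)\le y\sin y-2\cos y<0$. Thus $H'>0$, and $\rho=H(\varphi)/H(\alpha-\varphi)$ has positive derivative. ∎

### 4.2. Trapping regions

In the rest of this section we fix a rational polygon $P$ and any $g\in\mathcal G$. They determine $\Psi$, $c$ and $v$. We consider the orbits of all maps $\Phi_{\varepsilon,\tilde g,Q}$ with
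$$d(Q,P)+\|\tilde g-g\|_{C^2}\le\varepsilon^2.\tag{4.2}$$
The polygon $Q$ need not be rational. All statements for $\varepsilon\to0$ are uniform under (4.2).

The directions of the sides of $Q$ and $P$ differ by $O(\varepsilon^2)$, so $\Phi_Q$ changes $\Psi$ by $O(\varepsilon^2)$. Hence $|\Psi(x_1)-\Psi(x_0)|\le C\varepsilon$ everywhere. When $\Psi(x_0)$ lies in a fixed compact subset of $(0,\alpha)$, we have
$$\Psi(x_1)-\Psi(x_0)=\varepsilon c(x_1)+O(\varepsilon^2).\tag{4.3}$$

**Lemma 4.2.** *Let $\varphi$ be good, let $h$ be continuous near $M_\varphi$, and let $\delta>0$. There are $m\ge1$ and $\eta>0$ such that, for small $\varepsilon$, every orbit with $|\Psi(x_0)-\varphi|<\eta$ satisfies*
$$\Big|\frac1m\sum_{j=1}^mh(x_j)-\nu_\varphi(h)\Big|<\delta.$$

*Proof.* The map $\Phi_P|_{M_\varphi}$ is a minimal, uniquely ergodic interval exchange, so the Birkhoff averages of $h$ converge uniformly. Thus the sum of $h-\nu_\varphi(h)$ over any of its orbit segments of length $l$ has modulus at most $l\delta/2+C_0$.

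Fix $m$, and consider a limit in $M^m$ of segments $x_1,\dots,x_m$ with $\varepsilon\to0$ and $\Psi(x_0)\to\varphi$. It is a specular broken line in $P$ of class $\varphi$, possibly with collisions at vertices. None of its flights is parallel to a side.

Since the class has no generalized diagonal, the collisions at vertices are consecutive and take place at a single vertex. Each of them changes the angle with the wall by the angle at that vertex, which is at least $\alpha$. So there are at most $N+1$ of them. The other collisions form at most two orbit segments of $\Phi_P$.

The sum of $h-\nu_\varphi(h)$ over the limit therefore has modulus at most $m\delta/2+C_1$, with $C_1$ independent of $m$. Take $m>2C_1/\delta$ and conclude by compactness. ∎

**Lemma 4.3.** *Let $\varphi$ be good, with $v(\varphi)>0$. There is $C'$ such that, for small $\varepsilon$, $\Psi(x_0)\ge\varphi$ implies $\Psi(x_j)\ge\varphi-C'\varepsilon$ for all $j\ge0$. The symmetric statement holds if $v(\varphi)<0$.*

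*Proof.* Apply Lemma 4.2 with $h=c$ and $\delta=v(\varphi)/2$. By (4.3), $\Psi(x_m)>\Psi(x_0)$ whenever $|\Psi(x_0)-\varphi|<\eta$. Once $Cm\varepsilon<\eta$, the set $\{\Psi\ge\varphi\}$ is therefore forward invariant under the $m$th iterate. Take $C'=Cm$. ∎

### 4.3. Basins of the trapping regions

**Proposition 4.4.** *Let $I$ be a relatively open interval of $[0,\alpha]$ and let $\varphi_*\in I$. Suppose that $(\varphi-\varphi_*)v(\varphi)<0$ for all $\varphi\ne\varphi_*$ in $I\cap(0,\alpha)$. Then for every $\delta>0$,*
$$\nu_Q\{x:\Psi(x)\in I,\ \limsup_j|\Psi(x_j)-\varphi_*|\ge\delta\}\to0\qquad\text{as }\varepsilon\to0.$$
*If $\varphi_*$ is good, the same holds with $\mathsf D(e_j(x),\nu_{\varphi_*})$ in place of $|\Psi(x_j)-\varphi_*|$.*

*Proof.* By symmetry, it suffices to treat the points with $\varphi_1\le\Psi(x)\le\varphi_*$, where $\varphi_1<\varphi_*$ is an arbitrary good class in $I$.

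Unless $\varphi_*=\alpha$, apply Lemma 4.3 to a good class slightly larger than $\varphi_*$. It shows that these orbits stay below $\varphi_*+\delta/2$. Choose a good $\varphi_2\in(\varphi_1,\varphi_*)$ within $\delta/4$ of $\varphi_*$. An orbit that reaches $\{\Psi\ge\varphi_2\}$ stays above $\varphi_*-\delta/2$ from then on.

By Lemma 4.3 at $\varphi_1$, every remaining orbit stays forever in $\Psi^{-1}(K)$, where $K\subset(0,\alpha)$ is a fixed compact interval on which $v\ge v_0>0$. We show that the measure of these orbits tends to zero. Let
$$E_m=\Big\{x:\Psi(x)\in K,\ \frac1m\sum_{j=1}^mc(\Phi_P^jx)\le\frac{3v_0}4\Big\},$$
$$E_m^\varepsilon=\Big\{x:\Psi(x)\in K,\ \Psi(x_m)-\Psi(x)<\frac{\varepsilon mv_0}2\Big\}.$$
Almost every class is good, so $\nu_P(E_m)\to0$ as $m\to\infty$. For fixed $j$ and almost every $x$, we have $x_j\to\Phi_P^jx$ as $\varepsilon\to0$. With (4.3), this gives $\limsup_{\varepsilon\to0}\nu_Q(E^\varepsilon_m)\le\nu_P(E_m)$.

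Put $J=\lceil4\alpha/(\varepsilon mv_0)\rceil$, and let $B(x)$ be the number of $0\le l<J$ with $x_{lm}\in E_m^\varepsilon$. If the orbit stays in $\Psi^{-1}(K)$, then
$$\varepsilon mJv_0/4\ge\alpha\ge\varepsilon m\big((J-B)v_0/2-CB\big).$$
So $B\ge c_1J$, with $c_1>0$ independent of $m$ and $\varepsilon$.

On the other hand, $\varepsilon m(J-1)\le4\alpha/v_0$. By (2.1), $\int B\,d\nu_Q\le C_2J\nu_Q(E^\varepsilon_m)$, with $C_2$ independent of $m$ and $\varepsilon$. The orbits in question thus have measure at most $C_2c_1^{-1}\nu_Q(E_m^\varepsilon)$. Let $\varepsilon\to0$ and then $m\to\infty$.

For the last assertion, apply Lemma 4.2 at $\varphi_*$ to finitely many of the functions $h_l$. By the first assertion, most orbits eventually stay in the band $|\Psi-\varphi_*|<\eta$, where they can be cut into blocks of length $m$. ∎

## 5. A criterion for unique ergodicity

This section is auxiliary. It is used only for Theorem 3.1(3) and, through it, for Theorem 1.1. Its notation is independent of the rest of the paper.

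Let $T_t$ be an exchange of $d$ subintervals of $[0,1)$ with a fixed irreducible permutation. We assume that the lengths $a_i(t)$, and hence the translations $\tau_i(t)$, are $C^2$ functions on a compact interval. Let $\Delta(t)$ be the set of the $d-1$ division points. The parameter $t$ is *Keane* if no positive iterate of a division point is a division point. In that case $T_t$ is minimal [6].

**Proposition 5.1.** *If almost every $t$ is Keane and $\sum_ia_i\tau_i'>0$ everywhere, then $T_t$ is uniquely ergodic for almost every $t$.*

Minsky and Weiss [10] obtain this conclusion when $\tau'$ has positive mean for every invariant measure. In our application we can check positivity only for Lebesgue measure, so we include a proof under that hypothesis.

### 5.1. A non-divergence lemma

The next lemma adapts the covering argument of [7, 9] to surfaces with short boundary edges.

Let $A_i$ be finitely many disjoint open intervals whose translates $B_i=A_i+b_i$ are also disjoint, and let $H_i>0$. Take rectangles $A_i\times[0,H_i]$ and label the top side of the $i$th one by $B_i$. Glue tops to bottoms along the intersections $B_i\cap A_j$. The result is a flat surface $X$ with boundary. The letter $p$ always denotes an endpoint of some $B_i$, and $q$ an endpoint of some $A_i$.

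**Lemma 5.2.** *For every $K\ge1$ there are $\ell_0\in\mathbb N$ and $\eta\in(0,1)$ such that the following holds for $0<r<1/K$ and $0<w<w_0(K,r)$. Suppose that there are at most $K$ intervals, that $|A_i|\ge1/K$ and $1/K\le H_i\le K$, and that the symmetric difference of $\bigcup A_i$ and $\bigcup B_i$ has measure at most $Kw$. Suppose also that*
$$|p+b_{i_1}+\dots+b_{i_\ell}-q|\ge r\quad\text{for all }p,q,i_1,\dots,i_\ell\text{ with }1\le\ell\le\ell_0.\tag{5.1}$$
*Call $\xi\in[-w,w]$ bad if some segment in $X$ of direction $(\xi,1)$ crosses between $1$ and $\eta/w$ rectangles from bottom to top, starts within $Kw$ of some $p$, and ends within $Kw$ of some $q$. Then the bad set has measure at most $w$.*

*Proof.* The *vertices* of $X$ are the corners of the rectangles and the points glued to them. A *saddle connection* is a segment between vertices with no vertex in its interior. The total angle at the vertices is bounded in terms of $K$. Hence a family of saddle connections with disjoint interiors has at most $K_1=K_1(K)$ members. Put
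$$\Lambda=48K_1^2,\qquad R=\sqrt\eta/w,\qquad\delta_j=3K\sqrt\eta\,\Lambda^j,\qquad\delta=\delta_{K_1}.$$
Choose $\eta$ with $2K_1\delta^2<1/(2K^2)$, and choose $\ell_0\ge K^2\Lambda^{K_1}$.

Given $\xi$, measure lengths by
$$|(x,y)|_\xi^2=R^2(x-\xi y)^2+y^2/R^2.$$
This does not change areas. For small $w$, the boundary edges of $X$ have length at most $\delta_0$. Moreover, an upward path of length at most $\delta$ moves horizontally by less than $r/4$, in the original coordinates, while it crosses at most $\ell_0$ rectangles.

The *core* of a rectangle is the set of its interior points at distance more than $r/4$ from its vertical sides. Its area is at least $1/(2K^2)$.

*Step 1. A saddle connection of length at most $\delta$ that meets a core crosses more than $\ell_0$ rectangles.*

Suppose not. Its lower end is either a point $p$ or a corner of the first rectangle. In the second case it misses the first core, and we use the corner above as $p$. Treating the upper end in the same way, we obtain a violation of (5.1) with $\ell\ge1$.

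*Step 2. If $\xi$ is bad, some saddle connection $\gamma$ of length at most $\delta_0$ meets a core.*

By (5.1), the given segment crosses more than $\ell_0$ rectangles. Each of its ends is within $Kw$ of a vertex on the same horizontal side. Develop these rectangles in the plane, and join the two vertices by the shortest path in their union. This is an upward chain of saddle connections, of total length at most $2KwR+K\eta/(wR)=\delta_0$. If it missed the cores of both the first and the third rectangle, (5.1) would fail with $\ell=1$.

*Step 3. If $\xi$ is bad, there are $j<K_1$ and a saddle connection $e$ that meets a core, has length at most $\delta_j$, and is crossed by no saddle connection of length at most $\delta_{j+1}/3$.*

Construct families $E_0\subset E_1\subset\cdots$ containing the boundary edges, where $E_j$ is maximal among the families of saddle connections of length at most $\delta_j$ with disjoint interiors. For some $j<K_1$ we have $E_j=E_{j+1}=:E$. Call a component of $X\setminus\bigcup E$ *large* if its area exceeds $\delta^2$.

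We claim that no saddle connection of length at most $\delta_{j+1}/3$ meets a large component $\Omega$. Otherwise, take a maximal subsegment of it in $\Omega$.

If neither end is a vertex, slide one end along its edge until the segment first meets a vertex. For at least one of the two directions of sliding, this produces a segment in $\Omega$ that starts at a vertex.

If the other end is still not a vertex, slide it along its edge in both directions, until the segment first meets another vertex. This gives two saddle connections, which span a triangle inside the swept region. The sides of the triangle have length at most $\delta_{j+1}/3+2\delta_j\le\delta_{j+1}$ and do not cross $E$. They cannot all belong to $E$, because $\Omega$ is large.

In every case a saddle connection can be added to $E_{j+1}$. This contradiction proves the claim.

The components that are not large have total area at most $2K_1\delta^2$. So the core met by $\gamma$ contains points of a large component, as well as points of $\gamma$, which lie in none. It therefore meets an edge $e\in E$ that bounds a large component. By the claim, $e$ has the required properties.

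*Step 4. Counting.*

Fix $j$. For each $e$ produced by Step 3 with this index, choose a parameter $\xi_e$ at which it is produced. If $(x_e,y_e)$ is the vector of $e$, put
$$I_e=\{\xi\in\mathbb R:R|x_e-\xi y_e|\le\delta_{j+1}/6\}.$$
Then $\xi_e\in I_e$, and $|e|_\xi\le\delta_{j+1}/3$ on $I_e$. Step 1 gives $|y_e|\ge\ell_0/K$, so $|I_e|\le w$ and $I_e\subset[-2w,2w]$.

If $\xi\in I_e\cap I_{e'}$ and $\xi\le\xi_e\le\xi_{e'}$, then $\xi_e\in I_{e'}$, and so $e'$ does not cross $e$. The same holds on the other side of $\xi$. Hence each $\xi$ lies in at most $2K_1$ of the intervals $I_e$.

The set where $|e|_\xi\le\delta_j$ has measure at most $6|I_e|/\Lambda$. Summing over $e$ and $j$ bounds the measure of the bad set by $K_1\cdot(6/\Lambda)\cdot2K_1\cdot4w=w$. ∎

### 5.2. Towers

A *tower* for $T_t$, of width $u$ and height $h$, is a sequence of disjoint open intervals $V_j=T_t^jV_0$, $0\le j<h$, of length $u$ and containing no division point. Its *shear* is the sum of the numbers $\tau_i'(t)$ along its itinerary. It is a *$\kappa$-tower* if $uh\ge\kappa$ and its shear is at least $\kappa h$. It is *anchored* if the midpoint of $T_tV_{h-1}$ is a division point.

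For $m\ge1$, an *$m$-system* with constant $\kappa$ consists of $m$ disjoint anchored $\kappa$-towers of equal width. A *$0$-system* is a single $\kappa$-tower. Let $\mathcal S_m$ be the set of Keane parameters that, for some $\kappa>0$, have $m$-systems with constant $\kappa$ and arbitrarily small width.

**Lemma 5.3.** *Fix $s$. Consider a sequence of towers for maps $T_t$, with $t=s+O(u^2)$ and $u\to0$, of width at least $cu$ and height at least $c/u$. Let $S_j$ be the sum of the numbers $\tau_i'(s)$ along the first $j$ levels. Then every limit of the functions $y\mapsto uS_{\lfloor y/u\rfloor}$ is linear.*

*Proof.* Let $L=\lfloor\beta/u\rfloor$ with $\beta>0$ small. Under $T_s$, the middle third of $V_j$ follows the itinerary of the tower for $L$ steps, provided $j+L<h$.

Apply Birkhoff's theorem to $T_s$ and Lebesgue measure. Outside a set of measure $o(1)$, the first $L$ Birkhoff sums of $\tau'$ differ from a linear function of time by $o(L)$. The middle thirds are disjoint and have length at least $cu/3$, so all but $o(1/u)$ of them contain a point outside this set.

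The limit, which is Lipschitz, is therefore affine on $[y,y+\beta]$ for a dense set of $y$. Hence it is linear. ∎

**Lemma 5.4.** *Let $s\in\mathcal S_m$ be an interior parameter, with $m<d-1$. There are $\kappa',c'>0$ and intervals centered at $s$, of length tending to zero, in each of which a proportion at least $c'$ of the parameters has an $(m+1)$-system with constant $\kappa'$. The widths of these systems tend to zero.*

*Proof.* Take $m$-systems for $T_s$ with constant $\kappa$ and widths $5u$, where $u=u_k\to0$. We usually omit $k$, and we pass to subsequences freely.

*Step 1. The induced maps.*

Let $U$ be the union of the open middle fifths of the middle levels of the towers. It has $\bar m=\max(m,1)$ components. Write $t=s+\sigma u^2$ with $|\sigma|\le\bar\sigma$. Along a tower, orbits of $T_t$ and $T_s$ drift apart by $O(\bar\sigma u)$. So for small $\bar\sigma$ and $\kappa_1=\kappa/20$ the following holds.

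(\*) A $T_t$-orbit that passes within $u$ of $U$ follows one of the towers, and stays $u/2$ away from $\Delta(t)\cup U$, during the preceding and the following $\kappa_1/u$ iterates.

For Keane $t$, every $z\in\Delta(t)\cup\partial U$ has a first preimage in $U$. We call it a *cut point*, and a *proper* one if $z\in\Delta(t)$. The $d-1$ proper cut points are distinct. If $m\ge1$, each component of $U$ contains one, because the towers are anchored.

The cut points divide $U$ into at most $4d$ intervals, on each of which the first return map $F$ is a translation. From now on, lengths in $U$ are measured in units of $u$, and the components of $U$ are placed at fixed, separated positions in $\mathbb R$.

Consider all subsequences, and all Keane parameters $\sigma_k\to\sigma_*\in(-\bar\sigma,\bar\sigma)$, along which the cut points converge. Choose one that maximizes the number of intervals whose length has a positive limit. We call these intervals *long*. Their return times satisfy $\kappa_1/u\le h_i\le C/u$.

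For $\sigma$ near $\sigma_*$, let $A_i(\sigma)$ be the set of points whose iterates at times $0,\dots,h_i$ have the same positions relative to $\Delta(t)\cup\partial U$ as those of the $i$th long interval. On this open interval, $F$ is a translation by some $b_i(\sigma)$, with image $B_i(\sigma)$.

The interval $A_i(\sigma)$ is cut out by inequalities $x\lessgtr z_{ij}(\sigma)$. Here $z_{ij}$ is a point $z\in\Delta(t)\cup\partial U$ pulled back by the first $j$ translations, $0\le j\le h_i$. Lemma 5.3 gives, uniformly,
$$z_{ij}'(\sigma)=-c_iuj+o(1),\qquad b_i'(\sigma)=c_iuh_i+o(1).\tag{5.2}$$
We also have $b_i''=o(1)$. Furthermore $c_i\ge\kappa$, because the itinerary begins with $\kappa_1/u$ levels of a $\kappa$-tower, to which Lemma 5.3 applies as well.

*Step 2. The limit family.*

Let $J$ be a small closed interval centered at $\sigma_*$. By (5.2) we may assume that, uniformly on $J$, the $b_i$ converge to increasing affine functions, the right endpoints of the $A_i$ to concave functions, and the left endpoints to convex functions. The lengths $|A_i|$ stay bounded below.

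For Keane parameters the $A_i(\sigma)$ are among the intervals determined by the cut points. The leftover length
$$\omega(\sigma)=\bar m-\sum_i|A_i(\sigma)|$$
tends to zero uniformly on $J$. Indeed, if its limit were positive at some $\sigma$, Keane parameters tending to $\sigma$ would yield an additional long interval.

A finite sum of concave functions is constant only if each is affine. Thus all the limit endpoints are affine. By (5.2), those of the $A_i$ have slope $\le0$ and those of the $B_i$ have slope $\ge0$.

*Step 3. The gaps.*

Call *gaps* the components of $\overline U\setminus\bigcup A_i(\sigma)$. Some of them are points. Fix a compact interval $J_1$ in the interior of $J$. We claim that the following holds for large $k$ and Keane $\sigma\in J_1$: *each endpoint of $U$, and each cut point coming from $\partial U$, is a gap by itself and is not a proper cut point.*

It suffices to prove this along a sequence of parameters converging in $J_1$. Say that an endpoint of $A_i$ has an *encounter* with $z$ at time $j$ if it is $o(1)$-close to $z_{ij}$. Each endpoint has at least one exact encounter.

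At an encounter, the limit of $z_{ij}$ is an affine function that touches the limit endpoint from one side at an interior point of $J$. The two have the same slope. By (5.2), all encounters of a given endpoint therefore occur within time $o(1/u)$ of each other. By (\*), an encounter with $\partial U$ is then the only encounter of that endpoint, and so it is exact.

Let $z\in\partial U$. The long interval nearest to $z$ encounters it at time $0$. So $z$ is an endpoint of that interval, and the orbit of $z$ enters $U$ before meeting $\Delta(t)$.

Similarly, $z$ is an endpoint of the nearest $B_i$. The corresponding endpoint $x$ of $A_i$ is the cut point of $z$, and it has no encounter before time $h_i$. So $x$ is not proper, and a neighborhood of $x$ of fixed size moves rigidly up to time $h_i$. The long interval on the other side of $x$ then also encounters $z$ at time $h_i$, and hence also ends at $x$. This proves the claim.

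Call the remaining gaps *proper*. Their number $m'$ is the number of long intervals minus $3\bar m$, so it does not depend on $\sigma$. They contain all the proper cut points, and therefore $m'\ge\bar m$. Their endpoints have encounters at times at least $\kappa_1/u$, so their limits have strictly negative slope.

We now define a function $W$ on $J_1$ and divide the proper cut points into at least $m+1$ *groups*.

- If $m'>m$, let $W$ be the constant $u+\max_J\omega$. The cut points in each proper gap form a group.
- If $m'=m$, let $W=\omega$. Since $m<d-1$, some proper gap contains two cut points, so $W>0$ at Keane parameters. Some two consecutive cut points in a proper gap are at least $W/(4d)$ apart. Form groups as before, but split this gap between these two points.

In both cases $W$ is uniformly Lipschitz and tends to zero. Each group contains an endpoint of its gap, and lies at distance at least $W/(4d)$ from $\partial U$ and from all other cut points.

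*Step 4. Backward orbits of the proper gaps.*

Let $C\ge1$ bound $b_i'$, $|b_i''|$, and the Lipschitz constants of $W$ and of all endpoints. Choose $K\ge15C+4d$ with $|A_i|\ge1/K$ and $b_i'\ge1/K$ on $J$. Let $\ell_0$ and $\eta$ be given by Lemma 5.2.

In the limit family, each function $p+b_{i_1}+\dots+b_{i_\ell}-q$ with $\ell\ge1$ is strictly increasing. So is $p-q$ when $q$ is an endpoint of a proper gap. Hence there are $r>0$ and an interval $J_2$ in the interior of $J_1$ with the following property: on a neighborhood of $J_2$ and for large $k$, all these functions with $\ell\le\ell_0$ have modulus at least $r$.

Take $\sigma_1\in J_2$ with $W(\sigma_1)>0$, and put $w=W(\sigma_1)/(2C)$. Then $Cw\le W\le3Cw$ on $[\sigma_1-w,\sigma_1+w]$. Apply Lemma 5.2 to the data at $\sigma_1$, with $H_i=b_i'(\sigma_1)$. Suppose that $\xi$ is not bad and that $\sigma=\sigma_1+\xi$ is Keane. We claim that every proper cut point $y$ satisfies
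$$\operatorname{dist}\Big(F^{-\ell}y,\ \mathbb R\setminus\bigcup_iB_i(\sigma)\Big)>10Cw\qquad(0\le\ell\le\eta/w).\tag{5.3}$$

For $\ell=0$ this follows from the choice of $J_2$. Suppose that it first fails at some $\ell\ge1$. Follow the line of direction $(\xi,1)$ in $X$ downwards from $y$. Across the $i$th rectangle it subtracts $b_i(\sigma_1)+\xi H_i$, which differs from $b_i(\sigma)$ by at most $Cw^2$.

So for $\ell$ steps the line stays within $Cw$ of the backward orbit of $y$. By (5.3) for smaller indices, it does not meet a vertical side. Its upper end is within $4Cw$ of some $q$, and its lower end is within $15Cw$ of some $p$. Thus $\xi$ is bad, a contradiction.

The intervals $[\sigma_1-w,\sigma_1+w]$ cover almost all of $J_2$. By the Vitali lemma, a disjoint subfamily has total length at least $|J_2|/5$. Hence (5.3) holds on a set of parameters $\sigma$ of measure at least $|J_2|/10$.

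*Step 5. The new towers.*

Fix such a parameter. In each group choose a point $y$ that reaches its division point first. This takes $O(1/u)$ iterates, because the group contains an endpoint of a long interval. Let $V_y$ be the interval of radius $W/(10d)$ about $y$.

All cut points in $V_y$ belong to the group of $y$. So $V_y$ moves rigidly, without returning to $U$, until it is centered at a division point. By (5.3) it can also be pulled back rigidly through $\ell_*=\lfloor\eta/w\rfloor$ returns to $U$. Consider all its $T_t$-iterates from $F^{-\ell_*}V_y$ up to, but excluding, the one centered at the division point.

These intervals are disjoint, also for different $y$. Otherwise, going back to the last visits to $U$ and then applying a power of $F$, we find that some $F^{-\ell}V_y$ meets some $V_{y'}$, with $(\ell,y)\ne(0,y')$. The separation of the groups excludes $\ell=0$. For $\ell\ge1$, (5.3) places $F^{-\ell}y$ more than $10Cw$ inside some $A_i$, whereas $y'$ lies in a gap.

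We have obtained at least $m+1$ disjoint anchored towers. In the original units their width is comparable to $wu$ and their heights are comparable to $\ell_*/u$. Each return contributes $b_i'(\sigma)/u\ge1/(Ku)$ to the shear, and the final stretch contributes $O(1/u)$. So they are $\kappa'$-towers, with $\kappa'$ independent of $k$ and $\sigma$. The lemma follows, with the intervals $|t-s|\le\bar\sigma u^2$. ∎

*Proof of Proposition 5.1.* Let $t$ be Keane. The first return map to a short interval decomposes $[0,1)$ into at most $d+2$ towers. The products of their widths and shears add up to $\sum a_i\tau_i'>0$. So one of them is a $\kappa$-tower, with $\kappa$ independent of the interval. Thus $t\in\mathcal S_0$.

Let $m<d-1$. Let $Y_{l,j}$ be the set of parameters with no $(m+1)$-system of constant $1/l$ and width less than $1/j$. Almost every parameter is a density point of each $Y_{l,j}$ that contains it.

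If $s\in\mathcal S_m\setminus\mathcal S_{m+1}$, then for each $l$ it lies in some $Y_{l,j}$. By Lemma 5.4, it is not a density point of that set when $1/l<\kappa'$. Hence $\mathcal S_m\setminus\mathcal S_{m+1}$ is null, and almost every parameter belongs to $\mathcal S_{d-1}$.

Finally, let $\epsilon_h$ be the least length of the intervals into which $\bigcup_{0\le j<h}T_t^{-j}\Delta(t)$ divides $[0,1)$. A $(d-1)$-system of width $u$ gives $\epsilon_h\ge u/2$ for $h=\lceil\kappa/u\rceil$. Boshernitzan's criterion, in the form proved by Veech [12], says that a minimal interval exchange with $\limsup h\epsilon_h>0$ is uniquely ergodic. It applies to every $t\in\mathcal S_{d-1}$. ∎

## 6. Proofs of the main theorems

### 6.1. Proof of Theorem 3.1

Parts (1) and (2) follow from Lemma 4.1 and Proposition 4.4 with $I=[0,\alpha]$. We prove (3).

The family is an open subset of the affine space $\sum L_i=1$, $\sum L_ie^{\mathrm ik_i\alpha}=0$. The function $L_e$ is constant on it only if the indicator of the even sides is an affine function of the vectors $e^{\mathrm ik_i\alpha}$. These vectors then lie on two parallel chords of the circle, which forces $n\le4$.

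By Fubini's theorem it suffices to consider a line segment $P_t$ of balanced polygons, parametrized by $t=L_e$. By Lemma 4.1, the function $\varphi(t)=\varphi_{P_t}$ is analytic and $\varphi'>0$.

*Generalized diagonals.* A generalized diagonal of class $\varphi(t)$ unfolds to a nonzero vector $A+tB$ parallel to $e^{\mathrm i\varphi(t)}$. Here $(A,B)$ belongs to a countable subset of $\mathbb C^2$.

Suppose that one pair occurs for uncountably many $t$. Put $p_1=\operatorname{Im}(e^{-\mathrm i\varphi}(A+B))$ and $p_2=\operatorname{Im}(e^{-\mathrm i\varphi}A)$. By (3.1) and analyticity,
$$p_1G(\varphi)+p_2G(\alpha-\varphi)=0\qquad\text{for all }\varphi\in\mathbb R.$$
The periodic part of this expression and the coefficient of $\varphi$ must vanish separately. This gives a linear system for $(p_1,p_2)$ with determinant $\alpha(\cos\varphi\cos(\alpha-\varphi)-\cos\alpha)$, which is not identically zero. Hence $A=B=0$, a contradiction. So only countably many $t$ have a generalized diagonal of class $\varphi(t)$.

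*The family of interval exchanges.* Unfold $P_t$ to a translation surface $(S,\omega_t)$ made of $2N$ copies of $P_t$, with the vertices marked. The relative cohomology class of $\omega_t$ is affine in $t$. Put $a(t)=\operatorname{Im}(e^{-\mathrm i\varphi(t)}\omega_t)$.

Near a parameter without generalized diagonals, the flow in direction $\varphi(t)$ is a suspension of an interval exchange. Its permutation is fixed and irreducible, and its lengths are periods of $a(t)$ over fixed relative cycles. It is Keane when there is no generalized diagonal. Moreover $\sum a_i\tau_i'=\pm\langle a,a'\rangle$, where the bracket is the cup product. These are standard properties of zippered rectangles [13]. Normalizing the total length does not change the sign of this sum, because $\sum a_i\tau_i=0$.

The dihedral group acts on $S$ independently of $t$. A rotation in it preserves the orientation and multiplies both $\omega$ and $\dot\omega$ by $e^{2\mathrm i\alpha}$. Since $e^{4\mathrm i\alpha}\ne1$, we get $\langle\omega,\dot\omega\rangle=0$. A reflection reverses the orientation and conjugates both classes, so $\operatorname{Re}\langle\omega,\overline{\dot\omega}\rangle=0$.

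Together these give $\langle a,\operatorname{Im}(e^{-\mathrm i\varphi}\dot\omega)\rangle=0$. Therefore
$$\langle a,a'\rangle=\varphi'\,\langle\operatorname{Re}(e^{-\mathrm i\varphi}\omega),\operatorname{Im}(e^{-\mathrm i\varphi}\omega)\rangle=\varphi'(t)\operatorname{Area}(S)\ne0.$$
After reversing $t$ if necessary, Proposition 5.1 shows that $\varphi(t)$ is good for almost every $t$. ∎

### 6.2. Proof of Theorem 1.1

For $k\ge1$, consider the polygons $Q$ without parallel sides for which there is $\varepsilon_k<1/k$ such that
$$\nu_Q\{x:\limsup_j\mathsf D(e_j(x),\nu_Q)<1/k\}>1-1/k\quad\text{for all }\varepsilon\in[\varepsilon_k^k,\varepsilon_k].\tag{6.1}$$
Let $\mathcal O_k$ be the interior of this set. The theorem holds on $\bigcap_k\mathcal O_k$, so it suffices to show that $\mathcal O_k$ meets every nonempty open set $\mathcal U\subset\mathcal P_n$.

Choose $P_0\in\mathcal U$ with no side of length $1/3$. If $n=4$, require also that its four unit side vectors do not lie on two parallel chords. Some set $E$ of sides has total length in $(1/3,2/3)$. Indeed, take a side longer than $1/3$ if there is one, and otherwise add sides until the total exceeds $1/3$.

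Let $N$ be a large power of $2$. Rotate each supporting line slightly, so that its polar angle becomes $k_i\pi/N$, with $k_i$ even exactly for the sides in $E$. Both parities occur, so $N$ is the integer associated with the new polygon in Section 2.2.

For large $N$ this polygon lies in $\mathcal U$, it is balanced because $\rho_N\to2$, and Theorem 3.1(3) applies to its family. A small change of the side lengths thus gives $P\in\mathcal U$ with $\varphi_P$ good. By (2.2) we may assume that $\mathsf D(\nu_{\varphi_P},\nu_P)<1/(2k)$.

By Lemma 4.1 and Proposition 4.4, the inequality in (6.1) holds for all small $\varepsilon$ and all $Q$ with $d(Q,P)\le\varepsilon^2$. Fix a small $\varepsilon_k$. Then every $Q$ without parallel sides and with $d(Q,P)<\varepsilon_k^{2k}$ belongs to $\mathcal O_k$. Polygons without parallel sides are open and dense, so $\mathcal O_k$ meets $\mathcal U$. ∎

**Remark 6.1.** For the linear law, the differential of the billiard map is triangular [4]. The Lyapunov exponents of an ergodic SRB measure $\mu$ are
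$$\chi^-=\log\lambda,\qquad\chi^+=\int\log\frac{\cos\theta}{\cos(\theta/\lambda)}\,d\mu\ge\varepsilon\int\theta\tan\theta\,d\mu.$$
We have $\int\theta\tan\theta\,d\nu_P=1$. By lower semicontinuity, the Lyapunov dimension $\min\{2,1+\chi^+/|\chi^-|\}$ of the convergent SRB measures in Theorem 1.1 tends to $2$.

### 6.3. Proof of Theorem 1.3

Let $k$ be even. Define $\mathcal O_k\subset\mathcal P_n\times\mathcal G$ as above, requiring in addition at least $k$ ergodic SRB measures for each $\varepsilon\in[\varepsilon_k^k,\varepsilon_k]$. Any nonempty open set contains pairs $(P,g)$ with $g$ smooth and fixed, and with $P$ rational and $N$ even and arbitrarily large.

We first show that the drift $v$ of such a pair is small. By (3.2),
$$(Zv)'=-\sum_iL_i\sum_{\theta\in\Theta_i(\varphi)}q'(\theta).$$
The angles in $\Theta_i(\varphi)$ come in pairs, symmetric about the midpoints of the intervals of length $2\alpha$ that tile $[-\pi/2,\pi/2]$. Since $\int q'=0$, the midpoint rule gives $(Zv)'=O(N^{-1})$.

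As $\varphi$ tends to $0$ or $\alpha$, the angles either merge in pairs with opposite signs of $\partial_\theta\Psi$ or tend to $\pm\pi/2$. So $v$ vanishes at both ends. Moreover $Z$ is comparable to $N$ and $Z'=O(N)$. Thus $v=O(N^{-3})$ and $v'=O(N^{-2})$.

Fix a small $\beta>0$, independent of $N$, and put
$$g_\tau(\theta)=g(\theta)-\beta N^{-2}\big(\sin2kN\theta+\tau\sin2N\theta\big).$$
For $|\tau|\le1$ this function belongs to $\mathcal G$ and is $C^2$-close to $g$. On $M_\varphi$ we have $2N\theta\equiv2N\varphi\,\partial_\theta\Psi\pmod{2\pi}$. So the drift $v_\tau$ of $g_\tau$ satisfies
$$N^2v_\tau(y/N)=\beta(\sin2ky+\tau\sin2y)+O(N^{-1})\quad\text{in }C^1[0,\pi],$$
and it vanishes at both ends.

For large $N$ and small $\tau$, all zeros of $v_\tau$ are simple. Exactly $k$ of them are attracting, and they lie near the points $y=(2j-1)\pi/(2k)$, $1\le j\le k$. Since $k$ is even, $\sin2y\ne0$ at these points, so each attracting zero moves with nonzero speed as $\tau$ varies. Hence we can choose $\tau$ so that all of them are good.

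Apply Proposition 4.4 to $(P,g_\tau)$ on the $k$ intervals between consecutive repelling zeros. Together with (2.2), it gives (6.1) on a neighborhood of $(P,g_\tau)$. It also shows that each of $k$ disjoint closed bands eventually contains the orbits of a set of positive measure. For polygons without parallel sides, Theorem 2.1 then provides an ergodic SRB measure in each band. So $\mathcal O_k$ is dense, and the theorem holds on the intersection of these sets. ∎

## 7. Billiards in triangles

In this section the law is linear. For the equilateral triangle, $N=3$ and the class $\varphi_P$ consists of the angles $\theta=0,\pm\pi/3$. Theorem 3.1(1) thus proves, for most orbits, the concentration around three angles observed numerically in [2]. For the isosceles right triangle we can identify the limit completely.

**Corollary 7.1.** *In the isosceles right triangle the SRB measures converge, as $\lambda\to1$, to $\nu_\varphi$. Here $\varphi$ is measured from a leg and is the unique solution in $(0,\pi/4)$ of*
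$$\varphi(1+2\cot\varphi)=3\pi/4.$$

*Proof.* We have $N=4$ and $L_e/L_o=\sqrt2<\rho_4\approx1.88$, and (3.1) reduces to the stated equation. If $\tan\varphi$ were rational, then $\varphi/\pi$ would be rational too. By Niven's theorem this is impossible in $(0,\pi/4)$. The triangle unfolds to a square torus, so a direction of irrational slope is good. Apply Theorem 3.1(2). ∎

The last result shows that exceptional SRB measures exist.

**Proposition 7.2.** *Let $P$ be a right triangle with acute angles $a,b\in[\pi/6,\pi/3]$. For all small $\varepsilon$ there is an ergodic SRB measure whose trajectories stay within $o(1)$ of the altitude through the right angle.*

*Proof.* Put the right angle at the origin and the hypotenuse horizontally at distance $H$ below it, with the angle $a$ on the left. Let $A=a\tan a+b\tan b$. Our assumption gives $A<3$.

Describe a trajectory leaving the hypotenuse by two numbers. The first is its clockwise angle $\psi=\varepsilon p$ with the vertical. The second is the signed distance $z$ from the origin to its line, positive if it passes on the right. If $|z|$ is small and $p$ is bounded, it hits both legs and returns to the hypotenuse.

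Unfold the two collisions with the legs. The trajectory then crosses two lines through the origin, whose normals make angles $-a$ and $b$ with the vertical. It crosses them in this order if $z<0$, and in the opposite order if $z>0$. Crossing the line with normal $\vartheta$ replaces $\psi$ by $\lambda\psi+\varepsilon\vartheta$ and multiplies $z$ by $\cos(\lambda(\psi-\vartheta))/\cos(\psi-\vartheta)$.

After the next reflection on the hypotenuse, the new coordinates are therefore
$$p'=-\lambda\Big(\lambda^2p+k-\frac\pi4\varepsilon\operatorname{sgn}z\Big),\qquad z'=-(1+\varepsilon A)z+2H\varepsilon p'+O(\varepsilon^2),$$
where $k=(b-a)(1-\varepsilon/2)$. Put
$$p_0=-\frac{\lambda k}{1+\lambda^3},\qquad y=z-\varepsilon Hp_0,\qquad w=Ay+2H(p-p_0).$$
In these variables,
$$-(y',w')=(y,w)+\varepsilon\Big(w,\ -(3-A)w+3Ay-\frac{\pi H}2\operatorname{sgn}z\Big)+O(\varepsilon^2),$$
and $\operatorname{sgn}z=\operatorname{sgn}y$ unless $y=O(\varepsilon)$.

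Regard $(-1)^j(y_j,w_j)$ as a function of the time $\varepsilon j$. Every limit of such functions as $\varepsilon\to0$ is a Lipschitz solution of
$$\dot y=w,\qquad\dot w=-(3-A)w+3Ay-\tfrac{\pi H}2\operatorname{sgn}y,$$
where $\operatorname{sgn}0$ may take any value in $[-1,1]$. With $\gamma=(3-A)/2$, let
$$V=\tfrac12w^2+\tfrac{\pi H}2|y|-\tfrac{3A}2y^2+\gamma yw.$$
This function is even, and it is comparable to $w^2+|y|$ near the origin. Along a solution, $w=0$ at almost every time at which $y=0$. Hence, almost everywhere and near the origin,
$$\dot V=-\gamma\big(w^2+\tfrac{\pi H}2|y|\big)+O\big(|y|(|y|+|w|)\big)\le-cV$$
for some $c>0$.

By compactness, $V_j\le e^{-c\varepsilon j}V_0+o(1)$ for $j\le1/\varepsilon$, uniformly for initial points in a small fixed neighborhood of the origin. Iterating this estimate gives $\limsup_jV_j=o(1)$ on a smaller neighborhood. For each $\varepsilon$ that neighborhood has positive measure, so by Theorem 2.1 it meets the basin of an ergodic SRB measure. This measure has the stated property. ∎

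In the isosceles right triangle, the altitude does not belong to the class $\varphi_P$. So the sets of measure tending to one in Theorem 3.1 cannot be replaced by sets of full measure.

According to the preprint [11], the specular billiard is ergodic in every triangle with an irrational angle. Granting that result, which is not used in our proofs, Proposition 7.2 shows that ergodicity does not force every ergodic SRB measure to approach the Liouville measure. Theorem 1.1 suggests that for typical polygons no thick set is needed.

**Conjecture 7.3.** *For Lebesgue almost every convex polygon, the SRB measures converge to the Liouville measure as $\lambda\to1$.*
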